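\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{NMT}{Theorem}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Kt}{\mathcal K}
\newcommand{\Dn}{\mathcal D_\nu}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Schatten classes of truncated Toeplitz operators on model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the truncated Toeplitz operators of class $S^p$, $1<p<\infty$, on an arbitrary model space, and show that the natural extension of our criterion to $p<1$ is false. For one-component inner functions we prove, for all $0<p<\infty$, the Besov space description conjectured by R.~Bessonov.
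\end{abstract}

\maketitle

\section{Introduction}
Let $\theta$ be a nonconstant inner function in the unit disk, and let $\Kt_\theta=H^2\ominus\theta H^2$ be its model space. A function $\varphi\in L^2(\T)$ defines the truncated Toeplitz and Hankel operators
$$
A_\varphi\colon f\mapsto P_\theta(\varphi f),\qquad \Gamma_\varphi\colon f\mapsto P_{\bar\theta}(\varphi f),\qquad f\in\Kt_\theta\cap H^\infty,
$$
where $P_\theta$ and $P_{\bar\theta}$ project $L^2(\T)$ onto $\Kt_\theta$ and $\overline{z\Kt_\theta}$. Since $A_{\theta\varphi}=\theta\Gamma_\varphi$, it is enough to study $\Gamma_\varphi$. Toeplitz operators on the Paley--Wiener space $\mathrm{PW}_a$ correspond to $\theta=\exp\bigl(2a\frac{z+1}{z-1}\bigr)$.

We want to read off from the symbol whether $\Gamma_\varphi$ lies in the Schatten class $S^p$. Each truncated Hankel operator has exactly one symbol with $\bar\varphi\in\Kt_{\theta^2}\cap zH^2$, called standard, and $\varphi$ will always denote this symbol. Fix $\alpha\in\T$ and define the Clark measures $\sigma_\pm$ by
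$$
\operatorname{Re}\frac{\alpha\pm\theta(z)}{\alpha\mp\theta(z)}=\int_\T\frac{1-|z|^2}{|x-z|^2}\,d\sigma_\pm(x).
$$
They are mutually singular, and $\nu=(\sigma_++\sigma_-)/2$ is a Clark measure of $\theta^2$. By \cite{Cl,Po}, standard symbols have boundary values $\nu$-almost everywhere, and these traces are exactly the functions in $L^2(\nu)$ with zero mean.

A \emph{box} is a product $I\times J$ of two arcs of positive length such that
$$
\int_I\int_J\frac{|dx|\,|dy|}{|x-y|^2}\le1 .
$$
Boxes $I_j\times J_j$ are \emph{independent} if the arcs $I_j$ are pairwise disjoint and the arcs $J_j$ are pairwise disjoint. Put
$$
K(x,y)=\frac{\varphi(x)-\varphi(y)}{x-y},\qquad
w_n(\varphi)=\sup\,\min_{1\le j\le n}\Bigl(\iint_{R_j}|K|^2\,d\sigma_+(x)\,d\sigma_-(y)\Bigr)^{1/2},
$$
the supremum being taken over all families of $n$ independent boxes $R_j$. Our first theorem needs no assumption on $\theta$.

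\begin{Thm}\label{t1}
Let $\theta$ be any nonconstant inner function and let $1<p<\infty$. Then $\Gamma_\varphi\in S^p$ if and only if $\{w_n(\varphi)\}\in\ell^p$. The two norms are comparable, with constants depending only on $p$. The same holds for the Lorentz classes $S^{p,q}$ and $\ell^{p,q}$, $0<q\le\infty$, with constants depending only on $p$ and $q$.
\end{Thm}

For the Paley--Wiener space, the classes $S^p$ were described by R.~Rochberg \cite{Ro} and V.~Peller \cite{Pe}. R.~Bessonov \cite{B3} then expressed the answer through oscillations of the standard symbol on a lattice. Outside this case, P.~Lopatto and R.~Rochberg \cite{LR} treated analytic symbols, the exponent $p=2$, and some special inner functions. The theory of Schatten class commutators in \cite{RS,Hy} assumes a doubling measure, and Clark measures need not be doubling.

The function $\theta$ is \emph{one-component} if the set $\{|\theta|<\varepsilon\}$ is connected for some $\varepsilon\in(0,1)$. The Paley--Wiener case is an example. For this class we cover all exponents. Write $|\Delta|$ for the length of an arc, and $c\Delta$ for the concentric arc $c$ times as long (or $\T$, if that is too long). Let $\mathcal D$ be the family of half-open dyadic arcs, including $\T$. With $r=[1/p]$, define
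$$
\osc_r(\varphi,\Delta)=\inf_{\deg P\le r}\frac1{\nu(\Delta)}\int_\Delta|\varphi-P|\,d\nu,\qquad
\|\varphi\|_{B_p(\nu)}^p=\|\varphi\|_{L^1(\nu)}^p+\sum_{\Delta\in\mathcal D}\osc_r(\varphi,3\Delta)^p .
$$
Here $P$ is a polynomial in $z$, and the oscillation is zero if $\nu(\Delta)=0$.

\begin{Thm}\label{t2}
Let $\theta$ be one-component and let $0<p<\infty$. Then $\Gamma_\varphi\in S^p$ if and only if $\|\varphi\|_{B_p(\nu)}<\infty$. The two quasi-norms are comparable, with constants independent of $\varphi$.
\end{Thm}

This is the description conjectured in \cite[Section 4.3]{B2}. Its analogue for bounded operators is proved in \cite{B1}, and \cite{B3} treats the Paley--Wiener space. We have written it with tripled arcs because some overlap is indispensable. Indeed, the indicator of the upper half-circle does not oscillate on any proper dyadic arc, but in the Paley--Wiener case its jump at $z=1$ gives a noncompact operator.

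Theorems \ref{t1} and \ref{t2} suggest a common generalization: for $p<1$ and arbitrary $\theta$, subtract from $\varphi$ on each box a polynomial or a rational function of bounded degree. No such statement is true. Let $K_R$ be the operator from $L^2(\sigma_-)$ to $L^2(\sigma_+)$ with kernel $1_RK$, and let $s_1\ge s_2\ge\dots$ denote singular values.

\begin{Thm}\label{t3}
Let $0<p<1$. There are an inner function $\theta$, an operator $\Gamma_\varphi\in S^p$, and independent boxes $R_1,R_2,\dots$ such that $\sum_js_r(K_{R_j})^p=\infty$ for every $r$.
\end{Thm}

Subtracting a rational function of degree less than $r$ changes $K_R$ by an operator of rank less than $r$, so the Hilbert--Schmidt norm remains at least $s_r(K_R)$. Thus the modified condition is not necessary. We do not obtain a criterion for $p\le1$ when $\theta$ is not one-component, and Theorem \ref{t3} leaves $p=1$ undecided. The same class of inner functions was recently shown to be the exact range of Nehari's theorem, see \cite{Lo} and also \cite{Ma}.

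Several of our tools come from elsewhere. Lemma \ref{box} is a standard low-rank expansion, compare \cite{BT}. The partitions in Section \ref{s2} follow the adaptive method of Birman and Solomyak \cite{BS} and use a variant of the three lattice theorem \cite{LN}. Section \ref{s4} uses Dyn'kin's pseudoanalytic extension \cite{Dy}. The testing in Section \ref{s3} is in the spirit of \cite{RS}, and the absorption of off-diagonal terms in Section \ref{s5} goes back to Semmes \cite{Se}.

\section{Proof of Theorem \ref{t1}}\label{s2}
We start from Section 4.1 of \cite{B2}, in particular Lemma 4.2.

\begin{NMT}[R.~Bessonov]
The operator $\Gamma_\varphi$ is bounded if and only if the form $\iint K(x,y)f(x)g(y)\,d\sigma_+(x)\,d\sigma_-(y)$, defined on Lipschitz functions with disjoint supports, is bounded on $L^2(\sigma_+)\times L^2(\sigma_-)$. In this case the operator $K$ of the form has the same singular values as $\Gamma_\varphi$. In the same sense, $2/(x-y)$ is the kernel of a unitary operator.
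\end{NMT}

Since $\sigma_+\perp\sigma_-$, there are disjoint compact sets $A,B$ carrying all but an arbitrarily small part of $\sigma_+$ and $\sigma_-$, respectively. Hence
\begin{equation}\label{exh}
s_n(\Gamma_\varphi)=\sup\{s_n(K_{A\times B}):\ A,B\text{ compact},\ A\cap B=\varnothing\},
\end{equation}
and $\Gamma_\varphi$ is bounded if the supremum is finite for $n=1$.

A M\"obius map $b$ satisfies $b(x)-b(y)=h(x)h(y)(x-y)$, where $h^2=b'$. So we may transplant the problem by $b$, multiplying the measures by $|b'|$. This preserves boxes, the numbers $w_n$, and singular values.

\begin{Lem}\label{box}
For every box $R$ we have $\|K_R\|_{S^1}\le4\|K_R\|$. The same is true for the kernel $1/(x-y)$.
\end{Lem}
\begin{proof}
Let $R=I\times J$. A M\"obius map $b$ takes the closures of $I$ and $J$ onto $[-t,t]$ and $\{|y|\ge1\}\cup\{\infty\}$ in the extended real line. The box condition reads $2\log\frac{1+t}{1-t}\le1$, so $t<1/4$. The kernel $K'=(1-b(x)/b(y))K_R$ has rank at most two, because $(1-b(x)/b(y))/(x-y)$ is a function of $x$ times a function of $y$. Thus $\|K'\|_{S^1}\le2\|K'\|\le\frac52\|K_R\|$. Now sum the series $K_R=\sum_{k\ge0}b(x)^kK'b(y)^{-k}$.
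\end{proof}

To bound $\Gamma_\varphi$ from above, fix $A,B$ as in \eqref{exh} and restrict $\sigma_\pm$ to these sets. After a M\"obius map, the measures have disjoint compact supports in $[0,1)\subset\R$. We write $w_n=w_n(\varphi)$ and assume $w_1<\infty$. Note that $I\times J$ and $J\times I$ are boxes whenever the interval $J$ misses $3I$, since the integral in the definition is then at most $\log2$.

For a dyadic interval $I=2^{-k}[i,i+1)$ with parent $\hat I$, put $I^*=3\hat I\setminus3I\subset7I$. The sets $I\times I^*$ partition $\{x\ne y\}$. Therefore $K=\sum_I1_IK1_{I^*}$, with finitely many nonzero terms, all having $|I|<1$.

For each residue $l$ modulo $7$, the intervals $2^{-k}[j,j+7)$ with $k\ge0$ and $j\equiv2^kl\pmod7$ form a lattice in which every interval is the union of two intervals of the next generation. Each $7I$ lies in exactly one of these lattices. So $K$ is a sum of seven operators of the form
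$$
T=\sum_{I:\,7I\in\Ll}1_IK1_{I^*}.
$$
Here $\Ll$ is a finite binary tree in one lattice. Its root has length $7$ and contains $[0,1)$, and its leaves are shorter than the distance between the supports of $\sigma_\pm$.

Call a set $E$ \emph{$t$-light} if it is a union of at most two intervals and $\|K_R\|_{S^2}\le t$ for all boxes $R\subset E\times E$.

\begin{Lem}\label{cut}
Let $G$ be a Borel subset of a $t$-light set $E$, and let $L\in\Ll$. Then
$$
\|1_{G\cap L}T1_{G\setminus L}+1_{G\setminus L}T1_{G\cap L}\|_{S^1}\le Ct,
$$
where $C$ is an absolute constant.
\end{Lem}
\begin{proof}
Split $L$ into seven dyadic intervals $L_i$ of equal length. Suppose $I\times I^*$, with $7I\in\Ll$, meets $L_i\times L^c$ or $L^c\times L_i$. Then $7I\supsetneq L$, so $|I|>|L_i|$. In the first case $I\supset L_i$ and $I^*$ misses $3L_i$. In the second case $I^*\supset L_i$ and $I$ misses $3L_i$.

Consequently $1_{L_i}T1_{L^c}=1_{L_i}K1_{S}$ and $1_{L^c}T1_{L_i}=1_{S'}K1_{L_i}$ for some sets $S,S'$ disjoint from $3L_i$. The set $(E\cap L_i)\times(E\setminus3L_i)$ and its transpose are unions of at most eight boxes each. It remains to apply Lemma \ref{box}.
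\end{proof}

A family $\Cc\subset\Ll$ containing the root divides the root into \emph{cells}. These are the nonempty sets $L\setminus\bigcup\{L'\in\Cc:L'\subsetneq L\}$, $L\in\Cc$.

\begin{Lem}\label{mark}
For each $n\ge1$ there is such a family, with at most $6n-5$ members, each of whose cells lies in a $w_n$-light set.
\end{Lem}
\begin{proof}
We mark intervals of $\Ll$, moving from the leaves to the root. If both children of $L$ contain marked intervals, we mark $L$. Otherwise $L$ contains at most one maximal previously marked interval $L'$, because the smallest common ancestor of two disjoint marked intervals is marked. In this case put $E_L=L\setminus L'$, or $E_L=L$ if there is no $L'$, and mark $L$ if $E_L$ is not $w_n$-light. Leaves are never marked.

The sets $E_L$ for marks of the second kind are pairwise disjoint. By the definition of $w_n$, there are at most $n-1$ of them. Marks of the first kind are branching points of the tree of marked intervals, whose leaves are of the second kind. So there are at most $2(n-1)$ marks in all.

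Let $\Cc$ consist of the root, the marked intervals, and their children. Every cell then comes from an unmarked $L$ and lies in the $w_n$-light set $E_L$.
\end{proof}

Take the union of these families for $n=1,2,4,\dots,2^i$, and add the smallest common ancestors of all pairs. This at most doubles the cardinality. We get increasing families $\Cc_i$ with $\#\Cc_i\le24\cdot2^i$. Once $2^i\ge\#\Ll$, we put $\Cc_i=\Ll$ instead. Let $T_i=\sum_F1_FT1_F$, where $F$ runs over the cells of $\Cc_i$. Then $T_0=T$, and $T_i=0$ for large $i$.

\begin{Lem}\label{step}
For $1\le q<\infty$ we have $\|T_i-T_{i+1}\|_{S^q}\le C_q\,2^{i/q}w_{2^i}$.
\end{Lem}
\begin{proof}
Put $t=w_{2^i}$. Let $G$ be a union of $n$ cells of $\Cc_{i+1}$ lying in one cell of $\Cc_i$, and let $Z_G=1_G(T-T_{i+1})1_G$. We prove by induction that
\begin{equation}\label{ind}
\|Z_G\|_{S^q}\le C't\,(n^{1/q}-1),\qquad C'=C/\bigl((4/3)^{1/q}-1\bigr).
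\end{equation}
For $n=1$ we have $Z_G=0$. For $n\ge2$, take a minimal $L\in\Cc_{i+1}$ containing at least $n/4$ of the cells of $G$. It has at most two maximal proper subintervals in $\Cc_{i+1}$, and each contains at most $(n-1)/4$ of these cells. So $L$ contains at most $(n+1)/2$ of them. Thus $G\cap L$ and $G\setminus L$ consist of $n_1,n_2\le3n/4$ cells.

The operator $Z_G$ is the sum of $Z_{G\cap L}\oplus Z_{G\setminus L}$ and the operator in Lemma \ref{cut}. Since $n_j^{1/q}-1\le n_j^{1/q}(1-(3n/4)^{-1/q})$, we obtain
$$
\|Z_G\|_{S^q}\le Ct+C't\bigl(n^{1/q}-(4/3)^{1/q}\bigr),
$$
which is \eqref{ind}. Finally, $T_i-T_{i+1}$ is the orthogonal sum of the operators $Z_G$ over the cells $G$ of $\Cc_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $K=\sum_iZ_i$, where $Z_i$ is the sum of the seven differences $T_i-T_{i+1}$. For $k\ge0$,
$$
s_{2^{k+1}-1}(K)\le2^{-k}\sum_{i\le k}\|Z_i\|_{S^1}+2^{-k/(2p)}\sum_{i>k}\|Z_i\|_{S^{2p}} .
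$$
By Lemma \ref{step} and \eqref{exh}, with $\delta=\min(1-\frac1p,\frac1{2p})$,
$$
2^{k/p}s_{2^{k+1}-1}(\Gamma_\varphi)\le C_p\sum_{i\ge0}2^{-\delta|i-k|}\,2^{i/p}w_{2^i}.
$$
This gives the upper estimate in $S^p$ and in every $S^{p,q}$.

Conversely, let $\Gamma_\varphi$ be compact and let $R_1,\dots,R_n$ be independent boxes. The top singular vectors of the nonzero operators $K_{R_j}$ form two orthonormal systems. Ky Fan's inequality gives $\sum_j\|K_{R_j}\|\le\sum_{k\le n}s_k(\Gamma_\varphi)$. By Lemma \ref{box}, $w_n\le\frac4n\sum_{k\le n}s_k(\Gamma_\varphi)$, and Hardy's inequality finishes the proof.
\end{proof}

\section{Divided differences. Proof of Theorem \ref{t2} for $1<p<\infty$}\label{s3}
In Sections \ref{s3}--\ref{s5} the function $\theta$ is one-component, and constants may depend on $\theta,\alpha,p$. We exclude finite Blaschke products, for which Theorem \ref{t2} compares two quasi-norms on a finite-dimensional space. Let $X$ be the support of $\nu$ and $X'$ its set of accumulation points. Theorem 1 of \cite{B1}, applied to $\theta^2$, gives the following.

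\begin{NMT}[R.~Bessonov]
The set $X$ has zero length, and $\nu$ is carried by its isolated points. Each component of $\T\setminus X'$ contains atoms. Every atom $\xi$ has two neighbouring atoms $\xi_\pm$, and $\nu\{\xi\}\asymp|\xi-\xi_\pm|$.
\end{NMT}

So each component of $\T\setminus X$ joins two atoms whose masses are comparable to its length. The atoms of $\sigma_+$ and $\sigma_-$ alternate, because $\arg\theta$ increases on $\T\setminus X'$. Summing over components, we obtain for any arc $\Delta$
\begin{equation}\label{reg}
\begin{aligned}
\nu(\Delta)&\gtrsim|\Delta|&&\text{if $\Delta$ contains an atom},\\
\sigma_\pm(\Delta)&\asymp|\Delta|&&\text{if $\Delta$ contains two atoms}.
\end{aligned}
\end{equation}
Let $\Dn$ be the family of $\Delta\in\mathcal D$ such that $3\Delta$ contains at least two atoms. Write $o_r(\Delta)=\osc_r(\varphi,3\Delta)$. This vanishes outside $\Dn$. Also $o_0(\T)\asymp\|\varphi\|_{L^1(\nu)}$, since $\varphi$ has zero mean.

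Fix an integer $m\ge0$ and a large constant $a$, and put $\Lambda=3a^{4m}$. Call $\Delta\in\Dn$ \emph{small} if $\Lambda|\Delta|\le1$. For $m=0$ we regard all arcs of $\Dn$ as small. For small $\Delta$ consider the subsets
$$
E_0=3\Delta,\qquad E_j=a^{2j}E_0\setminus a^{2j-1}E_0,\quad1\le j\le2m,
$$
of $\Lambda\Delta$. Their mutual distances are comparable to $|\Delta|$. By \eqref{reg}, we can choose $a$ so that $\sigma_\pm(E_j)\asymp|\Delta|$.

\begin{Lem}\label{test}
Let $K$ be bounded and let $\Delta$ be small. There are $f_\Delta\in L^2(\sigma_+)$ and $g_\Delta\in L^2(\sigma_-)$, finitely supported in $\Lambda\Delta$ and bounded by $|\Delta|^{-1/2}$, that annihilate polynomials of degree less than $m$ and satisfy
$$
o_{2m}(\Delta)\lesssim\Bigl|\iint K(x,y)f_\Delta(x)g_\Delta(y)\,d\sigma_+(x)\,d\sigma_-(y)\Bigr|.
$$
\end{Lem}
\begin{proof}
Let $\tau<\infty$ be the supremum of the right side over all pairs with the listed support, size and cancellation. We show that $o_{2m}(\Delta)\lesssim\tau$. Put $\delta=|\Delta|$.

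Choose independent random points as follows. The coordinates of $\bx=(x_0,\dots,x_m)$ are distributed on $E_0,E_1,\dots,E_m$ according to normalized $\sigma_+$. Those of $\by=(y_0,\dots,y_m)$ are distributed on $E_0,E_{m+1},\dots,E_{2m}$ according to normalized $\sigma_-$. Square brackets denote divided differences.

Let $F(\bx)$ and $G(\by)$ be finitely supported and bounded by $1$. The identity
$$
\int hf\,d\sigma_+=\delta^{m+1/2}\,\E\bigl(h[\bx]F(\bx)\bigr)\quad\text{for all }h
$$
defines a finitely supported $f$ with $|f|\lesssim\delta^{-1/2}$ that annihilates polynomials of degree less than $m$. Define $g$ from $G$ in the same way. The divided difference of $K$ over $\bx$ in the first variable and over $\by$ in the second equals $\varphi[\bx,\by]$. Hence $\delta^{2m+1}|\E(\varphi[\bx,\by]FG)|\lesssim\tau$. Now put
$$
H(\bx,\by)=\delta^{2m+1}\varphi[\bx,\by]\prod_{i,j=0}^m\frac{x_i-y_j}{\delta}.
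$$
Expanding the product in powers of $(x_i-z_0)/\delta$ and $(y_j-z_0)/\delta$, where $z_0\in\Delta$, we get $|\E(HFG)|\lesssim\tau$.

The explicit formula for divided differences shows that $H=\sum_{k\le n}u_k(\bx)v_k(\by)$, with integrable factors and with $n$ bounded in terms of $m$. In particular, the last estimate extends to all $F,G$ bounded by $1$. We may take $\{u_k\}$ to be an Auerbach basis of its span in $L^1$, with biorthogonal functions $F_k$ bounded by $1$. Then $v_k=\E_{\bx}(HF_k)$, so $\|v_k\|_{L^1}\lesssim\tau$. It follows that $\E|H|\lesssim\tau$.

Let $\mathbf w=(x_1,\dots,x_m,y_1,\dots,y_m)$ and $\psi(z)=\varphi[z,\mathbf w]$. Since $|x_i-y_j|\asymp\delta$ unless $i=j=0$, we have $|H|\asymp\delta^{2m}|\psi(x_0)-\psi(y_0)|$. Fix $\mathbf w$ for which the mean of this quantity over $x_0,y_0$ is $O(\tau)$. Then $\delta^{2m}\int_{E_0}|\psi-c|\,d\nu\lesssim\tau\delta$ for $c=\E\psi(y_0)$.

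By Newton's formula, $\varphi=P+\Pi\psi$, where $P$ interpolates $\varphi$ at $\mathbf w$ and $\Pi$ is the monic polynomial with zeros $\mathbf w$. As $|\Pi|\lesssim\delta^{2m}$ on $E_0$, the polynomial $P+c\Pi$ gives $o_{2m}(\Delta)\lesssim\tau$.
\end{proof}

For small arcs $I,J$ put $M_{IJ}=\iint K(x,y)f_I(x)g_J(y)\,d\sigma_+(x)\,d\sigma_-(y)$.

\begin{Lem}\label{sparse}
Every nonempty finite family of small arcs has a subfamily $\Ss$, containing more than half of its members, such that $M=(M_{IJ})_{I,J\in\Ss}$ satisfies $s_n(M)\lesssim s_n(K)$ for all $n$.
\end{Lem}
\begin{proof}
Discard the members having two or more maximal proper subarcs in the family. They are fewer than the minimal members. For a remaining $\Delta$, let $e_\Delta$ be the part of $\Delta$ not covered by smaller members. These sets are disjoint, and $|e_\Delta|\ge|\Delta|/2$.

Let $h^*(z)=\sup|J|^{-1}\int_J|h|\,d\sigma_+$, over all arcs $J\ni z$ containing at least two atoms. This maximal operator maps $L^\infty(\sigma_+)$ to $L^\infty(\T)$ by \eqref{reg}, and $L^1(\sigma_+)$ to weak $L^1(\T)$ by the covering lemma. So it maps $L^2(\sigma_+)$ to $L^2(\T)$, and
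$$
\sum_{\Delta\in\Ss}\Bigl|\int hf_\Delta\,d\sigma_+\Bigr|^2\lesssim\sum_{\Delta\in\Ss}\int_{e_\Delta}(h^*)^2\,|dz|\lesssim\|h\|_{L^2(\sigma_+)}^2 .
$$
The same holds for $g_\Delta$. Thus $M$ is obtained from $K$ by multiplying on both sides by operators of bounded norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} for $1<p<\infty$]
Let $o_n^*$ be the nonincreasing rearrangement of $\{o_0(\Delta)\}$. Suppose $\Gamma_\varphi\in S^p$. Lemmas \ref{test} and \ref{sparse} with $m=0$, together with Ky Fan's inequality, give $o^*_{2n-1}\lesssim\frac1n\sum_{k\le n}s_k(K)$. Hence $\|\varphi\|_{B_p(\nu)}\lesssim\|\Gamma_\varphi\|_{S^p}$.

For the converse, let $k_\Delta(x,y)$ be the indicator of $\{x\in\Delta,\ |x-y|\ge|\Delta|/4\}$. For a nonnegative sequence $c$ on $\Dn$ put
$$
F_c(x,y)=\sum_{\Delta\in\Dn}c_\Delta\bigl(k_\Delta(x,y)+k_\Delta(y,x)\bigr).
$$
Let $x\ne y$ be atoms at arc distance $d$. Take dyadic arcs $\Delta_x\ni x$ and $\Delta_y\ni y$ of the same length, lying in $(d,2d]$. By \eqref{reg}, the $\nu$-means of $\varphi$ over $3\Delta_x$ and $3\Delta_y$ differ by $O(o_0(\Delta_x)+o_0(\Delta_y))$. If $\Delta$ contains an atom, the means over $3\Delta$ and $3\hat\Delta$ differ by $O(o_0(\hat\Delta))$, where $\hat\Delta$ is the parent. Telescoping down to $x$ and to $y$, we get $|\varphi(x)-\varphi(y)|\lesssim F_{o_0}(x,y)$.

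Let $\omega=|x-y|^{-2}\,\sigma_+\times\sigma_-$ and $q=2p$. For independent boxes $R_j$ we claim that
\begin{equation}\label{two}
\sum_j\|F_c\|_{L^2(R_j,\omega)}\lesssim\|c\|_{\ell^1},\qquad\sum_j\|F_c\|^q_{L^2(R_j,\omega)}\lesssim\|c\|_{\ell^q}^q .
\end{equation}
Indeed, $k_\Delta/|x-y|\lesssim1_\Delta(x)\,(|\Delta|+\dist(y,\Delta))^{-1}$. By \eqref{reg}, the $L^2(\nu)$-norms of these two factors have bounded product. The first estimate therefore follows from the Cauchy--Schwarz inequality.

Next, $\omega(R_j)\le4$, by Lemma \ref{box} and the unitarity of $2/(x-y)$. So the second sum is $O(\int F_c^q\,d\omega)$. H\"older's inequality with a geometric weight gives
$$
\Bigl(\sum_\Delta c_\Delta k_\Delta\Bigr)^q\lesssim\sum_\Delta c_\Delta^q\,k_\Delta\,\bigl(|x-y|/|\Delta|\bigr)^{1/2}.
$$
By \eqref{reg}, each term on the right has $\omega$-integral $O(c_\Delta^q)$. The transposed terms are treated in the same way, and \eqref{two} is proved.

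Split $o_0$ into its $n$ largest terms and the rest, and average over $n$ independent boxes. Then \eqref{two} gives
$$
w_n(\varphi)\lesssim\frac1n\sum_{k\le n}o_k^*+\Bigl(\frac1n\sum_{k>n}(o_k^*)^{q}\Bigr)^{1/q}.
$$
Since $1<p<q$, the right side has $\ell^p$-norm $O(\|o^*\|_{\ell^p})$. It remains to apply Theorem \ref{t1}.
\end{proof}

\section{Cauchy kernel decomposition of standard symbols}\label{s4}
Now let $0<p\le1$ and fix an integer $m\ge2/p$. Put $b_\Delta=o_{2m}(\Delta)$ for small arcs, and $b_\Delta=\|\varphi\|_{L^1(\nu)}$ for the finitely many other arcs of $\Dn$. Area measure is denoted by $dA$.

\begin{Prop}\label{dec}
Suppose $\{b_\Delta\}\in\ell^2$. Then at every atom $x$,
$$
\varphi(x)=\sum_{\Delta\in\Dn}\int_\C\frac{h_\Delta(\lambda)}{x-\lambda}\,dA(\lambda),\qquad\text{where }\int_\C|h_\Delta|\,dA\lesssim|\Delta|\,b_\Delta .
$$
The series converges absolutely, and $h_\Delta$ vanishes outside the set
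$$
\Omega_\Delta=\{\lambda:\ \dist(\lambda,\Delta)\le c_1|\Delta|,\ \dist(\lambda,X)\ge c_2|\Delta|\},
$$
with constants $c_1,c_2>0$ independent of $\varphi$ and $\Delta$.
\end{Prop}
\begin{proof}
Take a Whitney partition of unity on $\C\setminus X$ and a small constant $\kappa$. For each atom $\xi$, merge into one function all its members supported in the disk $|z-\xi|<\kappa\nu\{\xi\}$. The merged function equals $1$ near $\xi$. We obtain a smooth partition of unity $\{\chi_j\}$ on $\C\setminus X'$, with supports $Q_j$ of diameters $\ell_j$, having these properties:
\begin{itemize}
\item $Q_j$ meets boundedly many $Q_i$, and for them $\ell_i\asymp\ell_j$;
\item $|\nabla\chi_j|\lesssim1/\ell_j$, and $\nabla\chi_j$ is supported at distance $\gtrsim\ell_j$ from $X$;
\item there are two atoms within distance $O(\ell_j)$ of $Q_j$.
\end{itemize}

Suppose $\ell_j$ is below a suitable constant. Choose a small arc $\Delta_j$ with $|\Delta_j|\asymp\ell_j$ and $\dist(\Delta_j,Q_j)\lesssim\ell_j$. If $Q_j$ contains an atom, choose $\Delta_j$ to contain it too. Let $P_j$ be a best $L^1(\nu)$-approximation to $\varphi$ on $\Lambda\Delta_j$ of degree at most $2m$. For the remaining $j$ put $P_j=0$. Finally, whenever $Q_j$ contains an atom $\xi$, add a constant to $P_j$ so that $P_j(\xi)=\varphi(\xi)$. The function $\Phi=\sum\chi_jP_j$ has bounded support, equals $\varphi$ at the atoms, and is holomorphic near each atom.

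Lagrange interpolation at nodes in the sets $E_0,\dots,E_{2m}$ of $\Delta_j$, averaged over the nodes, shows that
\begin{equation}\label{remez}
|P(z)|\lesssim\frac1{\ell_j}\int_{\Lambda\Delta_j}|P|\,d\nu\qquad\text{if }\deg P\le2m,\quad\dist(z,Q_j)\lesssim\ell_j .
\end{equation}
For all sufficiently small $\ell_j$, an ancestor $\tilde\Delta_j$ of $\Delta_j$ of fixed order is small, and $3\tilde\Delta_j$ contains $\Lambda\Delta_i$ whenever $Q_i$ meets $Q_j$. Let $P$ be a best approximation to $\varphi$ on $3\tilde\Delta_j$ of degree at most $2m$. For the other $j$ put $\tilde\Delta_j=\T$ and $P=0$; only finitely many of these $Q_j$ meet the support of $\Phi$.

By \eqref{remez}, $|P_i-P|\lesssim b_{\tilde\Delta_j}$ on $Q_j$ whenever $Q_i$ meets $Q_j$. The added constants obey the same bound, because $\nu\{\xi\}\asymp\ell_i$ for $\xi\in Q_i$. Therefore
$$
|\bar\partial\Phi|=\Bigl|\sum_i(P_i-P)\,\bar\partial\chi_i\Bigr|\lesssim b_{\tilde\Delta_j}/\ell_j\quad\text{on }Q_j .
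$$
Put $h_\Delta=\frac1\pi\sum_{j:\,\tilde\Delta_j=\Delta}\chi_j\,\bar\partial\Phi$. This sum has boundedly many nonzero terms, so $h_\Delta$ has the stated support and size. Since $\sum|\Delta|^2<\infty$, we have $\sum\int|h_\Delta|\,dA<\infty$.

It remains to justify the Cauchy--Green formula for $\Phi$. Apply it at the atom $x$ to the smooth function $\Phi_\varepsilon=\sum_{\ell_j>\varepsilon}\chi_jP_j$. For small $\varepsilon$, this function equals $\Phi$ in a fixed neighbourhood of $x$. Outside the union $U_\varepsilon$ of the sets $Q_j$ with $\ell_j\asymp\varepsilon$, the derivative $\bar\partial\Phi_\varepsilon$ equals either $\bar\partial\Phi$ or zero. By \eqref{remez},
$$
\int_{U_\varepsilon}|\bar\partial\Phi_\varepsilon|\,dA\lesssim\sum_{\ell_j\asymp\varepsilon}\int_{\Lambda\Delta_j}|\varphi|\,d\nu\lesssim\int_{\{\xi:\ \nu\{\xi\}\le C\varepsilon\}}|\varphi|\,d\nu\to0 .
$$
Letting $\varepsilon\to0$ gives the representation.
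\end{proof}

For $I,\Delta\in\Dn$ put $D(I,\Delta)=|I|+|\Delta|+\dist(I,\Delta)$ and
$$
d(I,\Delta)=\frac{D(I,\Delta)}{\min(|I|,|\Delta|)},\qquad
u_{k,\beta}(I,\Delta)=\Bigl(\frac{|\Delta|}{|I|}\Bigr)^\beta\Bigl(\frac{|I|}{D(I,\Delta)}\Bigr)^{k+1}\log\Bigl(2+\frac{|I|}{|\Delta|}\Bigr).
$$

\begin{Lem}\label{tails}
{\rm(a)} For $k\ge1$ and $\lambda\in\Omega_\Delta$,
$$
\inf_{\deg P<k}\int_{\Lambda I}\Bigl|\frac1{x-\lambda}-P(x)\Bigr|\,d\nu(x)\lesssim u_{k,0}(I,\Delta).
$$
{\rm(b)} Let $\beta,q>0$ and $(k+1-\beta)q>1$. Then the quantity
$$
\varepsilon(N)=\sup_\Delta\sum_{I:\,d(I,\Delta)>N}u_{k,\beta}(I,\Delta)^q
$$
is finite for $N=0$ and tends to zero as $N\to\infty$.

\noindent{\rm(c)} We have $\sum_\Delta u_{m,1/2}(I,\Delta)^3\lesssim1$, uniformly in $I$.
\end{Lem}
\begin{proof}
For $x\in X$ we have $|x-\lambda|\gtrsim|\Delta|+\dist(x,\Delta)$. If $D(I,\Delta)$ exceeds a large multiple of $|I|$, then $|x-\lambda|\gtrsim D(I,\Delta)$ on $X\cap\Lambda I$, and we take the Taylor polynomial at an atom of $3I$. Otherwise we take $P=0$ and use \eqref{reg}. This proves (a).

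Suppose $|I|=2^{-j}|\Delta|$ and $D(I,\Delta)\asymp2^i\max(|I|,|\Delta|)$, where $i\ge0$ and $j\in\mathbb Z$. With $j_\pm=\max(\pm j,0)$,
$$
d(I,\Delta)\asymp2^{i+|j|},\qquad u_{k,\beta}(I,\Delta)\asymp2^{\beta j-(k+1)(i+j_+)}(1+j_-).
$$
For fixed $\Delta$ there are $O(2^{i+j_+})$ such arcs $I$. For fixed $I$ there are $O(2^{i+j_-})$ such arcs $\Delta$. Summation over $i$ and $j$ gives (b) and (c).
\end{proof}

\section{Proof of Theorem \ref{t2} for $0<p\le1$}\label{s5}
We first show that, whenever $\{b_\Delta\}\in\ell^2$,
\begin{equation}\label{equiv}
\|\varphi\|_{B_p(\nu)}^p\asymp\sum_{\Delta\in\Dn}b_\Delta^p .
\end{equation}
The bound $\sum b_\Delta^p\lesssim\|\varphi\|^p_{B_p(\nu)}$ holds for every $\varphi$, since $2m\ge r=[1/p]$. In the other direction, Proposition \ref{dec} and Lemma \ref{tails}(a) give
$$
o_r(I)\lesssim\sum_\Delta b_\Delta\,u_{r+1,1}(I,\Delta).
$$
Raise this to the power $p$ and sum over $I$. Since $(r+1)p>1$, Lemma \ref{tails}(b) yields \eqref{equiv}.

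Proposition \ref{dec} also gives, at each pair of distinct atoms,
\begin{equation}\label{ker}
K=\sum_\Delta K_\Delta,\qquad K_\Delta(x,y)=-\int_\C\frac{h_\Delta(\lambda)\,dA(\lambda)}{(x-\lambda)(y-\lambda)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2} for $0<p\le1$]
Let $\|\varphi\|_{B_p(\nu)}<\infty$. Cover $\Omega_\Delta$ by boundedly many disks of radius $c_2|\Delta|/2$ centered in $\Omega_\Delta$, and split $h_\Delta$ accordingly. On the disk with center $z$, expand both Cauchy kernels in \eqref{ker} in powers of $\lambda-z$. Since $\int|x-z|^{-2}d\nu(x)\lesssim1/|\Delta|$, we get a double series of rank-one operators with norms $O(2^{-i-j}b_\Delta)$, $i,j\ge0$. Hence
$$
\|K\|_{S^p}^p\le\sum_\Delta\|K_\Delta\|^p_{S^p}\lesssim\sum_\Delta b_\Delta^p\lesssim\|\varphi\|^p_{B_p(\nu)} .
$$

Conversely, let $\Gamma_\varphi\in S^p$. The case $p=3/2$ of the theorem shows that $\{b_\Delta\}\in\ell^{3/2}$ and $\|\varphi\|_{L^1(\nu)}\lesssim\|K\|$, the latter by Lemma \ref{test} with $m=0$. So \eqref{equiv} and \eqref{ker} apply. Write $u=u_{m,1/2}$ and $q=p/2$, and take $\varepsilon(N)$ from Lemma \ref{tails}(b) for these parameters. By \eqref{ker}, Lemma \ref{tails}(a) and the cancellation of $f_I$ and $g_J$, the contribution of $K_\Delta$ to $M_{IJ}$ is
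$$
O\bigl(b_\Delta\,u(I,\Delta)\,u(J,\Delta)\bigr).
$$

Fix $t>0$. Write $M_{IJ}=M'_{IJ}+M''_{IJ}$, where $M'$ collects the arcs with $b_\Delta>t$ and $M''$ collects the rest. Put $\Psi(x)=\min(x^q,x^2)$. We claim that
\begin{equation}\label{entry}
|M'_{IJ}/t|^q+|M''_{IJ}/t|^2\lesssim\sum_\Delta\Psi(b_\Delta/t)\,u(I,\Delta)^q\,u(J,\Delta)^q .
\end{equation}
For $M'$ this follows from $q\le1$. For $M''$, the Cauchy--Schwarz inequality and Lemma \ref{tails}(c) give $|M''_{IJ}|^2\lesssim\sum_{b_\Delta\le t}b_\Delta^2\,(u(I,\Delta)u(J,\Delta))^{1/2}$. It remains to note that $u\lesssim1$ and $q\le1/2$.

Apply Lemma \ref{sparse} to the finite family of small arcs with $b_\Delta>t$, and let $\Ss$ be the resulting subfamily. Fix $N$. For each $I$, the number of arcs $J$ with $d(I,J)\le2N^2$ is bounded in terms of $N$. So $\Ss$ splits into at most $C_N$ classes, within each of which distinct arcs satisfy $d(I,J)>2N^2$. For such a pair and any $\Delta$, at least one of $d(I,\Delta)$ and $d(J,\Delta)$ exceeds $N$. Indeed, otherwise $D(I,J)\le2N|\Delta|$ and $|I|,|J|\ge|\Delta|/N$.

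Let $n(t,T)$ be the number of singular values of $T$ greater than $t$. Restrict the matrices to one class $\Ss'$. By Lemma \ref{test}, all diagonal entries of $M$ have modulus $\gtrsim t$. The diagonal part of $M$ equals $M$ minus the off-diagonal parts of $M'$ and $M''$. We estimate these two parts entrywise in $S^q$ and $S^2$, and use Lemma \ref{sparse} for $M$. This gives
$$
\#\Ss'\le n(ct,K)+C\sum_{I,J\in\Ss',\ I\ne J}\bigl(|M'_{IJ}/t|^q+|M''_{IJ}/t|^2\bigr),
$$
with $c,C$ independent of $N$ and $t$. Sum over the classes and use \eqref{entry}. The arcs that are not small have $b_\Delta\lesssim\|K\|$, so they can be included in the first term. After adjusting the constants,
\begin{equation}\label{count}
\#\{\Delta:b_\Delta>t\}\le C_N\,n(ct,K)+C\varepsilon(0)\varepsilon(N)\sum_\Delta\Psi(b_\Delta/t).
\end{equation}

For $\delta>0$ put $\eta(t)=\min(t^p,\delta^{p-3/2}t^{3/2})$. Then $\eta(t)/t^p$ is nondecreasing and $\eta(t)/t^{3/2}$ is nonincreasing. Hence, uniformly in $b>0$ and $\delta$,
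$$
\int_0^b\eta(t)\,\frac{dt}t\asymp\eta(b),\qquad\int_0^\infty\Psi(b/t)\,\eta(t)\,\frac{dt}t\lesssim\eta(b).
$$
Integrating \eqref{count} against $\eta(t)\,dt/t$, we obtain
$$
\sum_\Delta\eta(b_\Delta)\le C_N'\|K\|_{S^p}^p+C'\varepsilon(N)\sum_\Delta\eta(b_\Delta).
$$
The sum is finite because $\{b_\Delta\}\in\ell^{3/2}$. Choose $N$ with $C'\varepsilon(N)\le1/2$, absorb the last term, and let $\delta\to0$. We get $\sum b_\Delta^p\lesssim\|K\|_{S^p}^p$, and \eqref{equiv} completes the proof.
\end{proof}

\section{General inner functions and $p<1$. Proof of Theorem \ref{t3}}\label{s6}
Fix $0<p<1$ and $r\ge1$. A \emph{configuration} consists of a finitely supported measure $\mu$ on $\R$, a function $\psi$ smooth near its support, and $N\ge1$ independent boxes $R_j$. The sides of the boxes are bounded open intervals, each containing at least $r$ atoms.

Let $K$ be the operator on $L^2(\mu)$ with kernel $\frac{\psi(x)-\psi(y)}{x-y}$, equal to $\psi'(x)$ on the diagonal. Let $K_j^{(k)}$ be $K_{R_j}$ compressed, on each side of the box, to the orthogonal complement of the polynomials of degree less than $k$. We put $s_0=\infty$.

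\begin{Lem}\label{conf}
For every $0\le i\le r$ and $\varepsilon>0$ there is a configuration such that $\|K\|_{S^p}^p<\varepsilon N$ and $s_i(K_j^{(r-i)})>1$ for all $j$.
\end{Lem}
\begin{proof}
For $i=0$ take $\psi=0$. Suppose we have a configuration for some $i<r$ and for $\varepsilon/3$. Put $k=r-i-1$ and $e(x)=1/x$.

Translate the configuration far to the right of the origin. Then $\|e\|_{L^2(\mu)}\to0$. On each side of each box, the span of $e$ and the polynomials of degree less than $k$ tends to the space of polynomials of degree at most $k$. So, for a large translation, the compression $\tilde K_j$ of $K_{R_j}$ to the complements of these spans still has $s_i(\tilde K_j)>1$.

Replacing $\psi$ by $\tilde\psi=\psi-He$ adds $He(x)e(y)$ to the kernel. In suitable orthonormal bases this adds a multiple of $H$ to one corner entry of $K_j^{(k)}$, and the complementary block is $\tilde K_j$. Taking the Schur complement shows that the $(i+1)$st singular value of the new $K_j^{(k)}$ tends to $s_i(\tilde K_j)$ as $H\to\infty$. Fix $H$ so that it exceeds $1$ for all $j$.

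Now form a new configuration from $n$ copies, where $n$ is a power of $2$. For $1\le l\le n$, dilate the atoms and boxes by $\delta^l$, multiply the masses by $\delta^{2l}$, and use the function $\delta^{-l}\tilde\psi(\delta^{-l}x)$. For small $\delta$ the $nN$ boxes are independent, and the singular values on them are unchanged. On the direct sum of $n$ copies of $L^2(\mu)$, the new operator has blocks
$$
\frac{\delta^{l'}\tilde\psi(x)-\delta^l\tilde\psi(y)}{\delta^lx-\delta^{l'}y},\qquad1\le l,l'\le n .
$$
As $\delta\to0$, it tends to
$$
\mathrm{Id}\otimes K+H\,U\otimes e(x)e(y)-V\otimes\psi(x)e(y)-V^{T}\otimes e(x)\psi(y).
$$
Here $U$ is the $n\times n$ matrix of ones and $V$ is its strictly lower triangular part. The matrix $V$ is a sum of square blocks of ones, with $2^j$ blocks of size $2^{-j-1}n$ for each $0\le j<\log_2n$. Since $p<1$, this gives $\|V\|_{S^p}^p\le c_pn$. So the $p$th power of the quasi-norm of the limit is at most
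$$
n\|K\|_{S^p}^p+\bigl(nH\|e\|^2\bigr)^p+2c_pn\bigl(\|\psi\|\,\|e\|\bigr)^p,
$$
with norms in $L^2(\mu)$. The first term is less than $\varepsilon nN/3$. So is the third, if the translation was large enough, and so is the second for large $n$. It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For each $r$, apply Lemma \ref{conf} with $i=r$ and $\varepsilon=2^{-r}$, and multiply $\psi$ by $N^{-1/p}$. We obtain configurations $(\mu_r,\psi_r)$ with
\begin{equation}\label{strict}
\|K\|_{S^p}^p<2^{-r},\qquad\sum_js_r(K_{R_j})^p>1 .
\end{equation}
Consider $W_r(z)=1+\varepsilon_r\int\frac{d\mu_r(t)}{t-z}$. As $\varepsilon_r\to0$, it has one zero $t'>t$ tending to each atom $t$, and $1/W_r'(t')\sim\varepsilon_r\mu_r\{t\}$. Take the measures $\varepsilon_r\mu_r$ and $\sum\delta_{t'}/W_r'(t')$, and the symbol $\psi_r/\varepsilon_r$. The matrix of the corresponding operator between the two $L^2$ spaces tends to the matrix of $K$. Fix $\varepsilon_r$ so that \eqref{strict} holds for this operator.

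Translate the $r$th configuration by $t_r$, where $t_r\to+\infty$ rapidly, and put
$$
W(z)=1+\sum_r\bigl(W_r(z-t_r)-1\bigr).
$$
Then $W$ is meromorphic, maps the upper half-plane to itself, and $W(iy)\to1$ as $y\to\infty$. It has exactly one zero between consecutive poles and no other zeros. Let $\mu_+$ and $\mu_-$ be the measures in the Herglotz representations of $W$ and $-1/W$. Near the $r$th configuration, $W$ is as close as we wish to the translate of $W_r$. Hence \eqref{strict} persists for the $r$th diagonal block of the operator built from $\mu_\pm$ and the translated symbols.

The block joining the configurations $r\ne r'$ is a matrix of fixed finite size with entries $O(1/|t_r-t_{r'}|)$, where the constant depends only on $r$ and $r'$. So for rapidly growing $t_r$ the whole operator belongs to $S^p$. We may also assume that the symbol is square integrable against $(1+t^2)^{-1}d\mu_\pm(t)$.

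Finally, transplant the inner function $(W-i)/(W+i)$ to the disk by the Cayley transform, and call it $\theta$. Its Clark measures for $\alpha=1$ are the images of $(1+t^2)^{-1}d\mu_\pm(t)$. After subtracting its mean, the transplanted symbol is a standard symbol $\varphi$, and $\Gamma_\varphi\in S^p$ by \eqref{exh}. For each $r$, the boxes of every configuration with index at least $r$ contribute a fixed positive amount to $\sum_js_r(K_{R_j})^p$. Hence this series diverges.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} B.~Beckermann, A.~Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. 38 (2017), 1227--1248.
\bibitem{B1} R.~V.~Bessonov, \emph{Duality theorems for coinvariant subspaces of $H^1$}, Adv. Math. 271 (2015), 62--90.
\bibitem{B2} R.~V.~Bessonov, \emph{Fredholmness and compactness of truncated Toeplitz and Hankel operators}, Integral Equations Operator Theory 82 (2015), 451--467.
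\bibitem{B3} R.~V.~Bessonov, \emph{Schatten properties of Toeplitz operators on the Paley--Wiener space}, Ann. Inst. Fourier 68 (2018), 195--215.
\bibitem{BS} M.~Sh.~Birman, M.~Z.~Solomyak, \emph{Piecewise polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967), 331--355.
\bibitem{Cl} D.~N.~Clark, \emph{One dimensional perturbations of restricted shifts}, J. Anal. Math. 25 (1972), 169--191.
\bibitem{Dy} E.~M.~Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60 (1993), 45--70.
\bibitem{Hy} T.~Hyt\"onen, \emph{Schatten properties of commutators on metric spaces}, arXiv:2411.02613.
\bibitem{LN} A.~K.~Lerner, F.~Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.
\bibitem{Lo} S.~Looi, \emph{Bounded symbols and one-component geometry}, arXiv:2610.31382.
\bibitem{LR} P.~Lopatto, R.~Rochberg, \emph{Schatten-class truncated Toeplitz operators}, Proc. Amer. Math. Soc. 144 (2016), 637--649.
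\bibitem{Ma} P.~Ma, \emph{Bounded symbols and one-component inner functions}, arXiv:2610.28417.
\bibitem{Pe} V.~V.~Peller, \emph{Wiener--Hopf operators on a finite interval and Schatten--von Neumann classes}, Proc. Amer. Math. Soc. 104 (1988), 479--486.
\bibitem{Po} A.~G.~Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, Algebra i Analiz 5 (1993), no.~2, 189--210.
\bibitem{Ro} R.~Rochberg, \emph{Toeplitz and Hankel operators on the Paley--Wiener space}, Integral Equations Operator Theory 10 (1987), 187--235.
\bibitem{RS} R.~Rochberg, S.~Semmes, \emph{Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators}, J. Funct. Anal. 86 (1989), 237--306.
\bibitem{Se} S.~Semmes, \emph{Trace ideal criteria for Hankel operators, and applications to Besov spaces}, Integral Equations Operator Theory 7 (1984), 241--281.
\end{thebibliography}
\end{document}
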